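# Orbit closures on isotropic Grassmannians by a single limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V=U\perp W$ be a symplectic, orthogonal or Hermitian space, and let $H$ be the product of the isometry groups of $U$ and $W$. Huang and He classified the $H$-orbits on the isotropic Grassmannians of $V$ and described their closure order. We give a short proof that treats all four of their families at once. It needs no orbit representatives, no list of elementary degenerations and no induction. It also proves more: every orbit in the closure of an orbit is reached by a single one-parameter subgroup of $H$ with weights in $\{-1,0,1\}$.

## 1. The theorem

### Setting

Let $V$ be a finite-dimensional vector space over $K$ with a nondegenerate form $B$ of one of four kinds:

* $K$ is an infinite field and $B$ is alternating;
* $K$ is algebraically closed and $B$ is symmetric, with $\operatorname{char}K\ne2$ as in [HH, §4];
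* $K=\mathbb R$ and $B$ is symmetric;
* $K=\mathbb C$ and $B$ is Hermitian.

We call the last two the *real cases*. The form is linear in its first variable, and $B(v,u)=\varepsilon\overline{B(u,v)}$ with $\varepsilon=\pm1$. The bar is trivial except in the Hermitian case, and $K_0$ denotes its fixed field.

Write $G(X)$ for the isometry group of a space $X$. Fix an orthogonal decomposition $V=U\perp W$, in which either summand may be zero. Let $x:V\to U$ and $y:V\to W$ be the projections, and put $H=G(U)\times G(W)$.

A subspace $S$ is *isotropic* if $B$ vanishes on $S\times S$. It then carries the form
$$\beta(s,s'):=B(xs,xs')=-B(ys,ys').\tag{1}$$
The radical of $\beta|_S$ contains $S\cap U$ and $S\cap W$. Hence we can write
$$S=(S\cap U)\oplus(S\cap W)\oplus A\oplus T,\tag{2}$$
where the first three summands form the radical.

Let $r_U,r_W,a,b$ be the dimensions of the four summands. Let $Q=Q(S)$ be the isometry class of the nondegenerate space $(T,\beta)\cong S/\operatorname{rad}\beta$. In the real cases, let $(b_U,b_W)$ be its signature. We call $(r_U,r_W,a,Q)$ the *parameters* of $S$. With $r=\dim S$, we have
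$$\dim xS=r-r_W=r_U+a+b,\qquad \dim yS=r-r_U=r_W+a+b.\tag{3}$$
So $r$, $\dim xS$, $\dim yS$ and $Q$ determine the parameters.

For spaces with forms, write $X'\le X$ if $X'$ is isometric to a subspace of $X$. We use three textbook facts about a nondegenerate space $X$ of any of the four kinds [Bou].

* **(F1)** Every isometry between two subspaces of $X$ extends to an element of $G(X)$. This is Witt's theorem.
* **(F2)** If $e_1,\dots,e_k$ is a basis of an isotropic subspace of $X$, there are $f_1,\dots,f_k\in X$ that span an isotropic subspace and satisfy $B(f_i,e_j)=\delta_{ij}$.
* **(F3)** In the first two cases, $X$ is classified by its dimension, and a nondegenerate $X'$ satisfies $X'\le X$ exactly when $\dim X'\le\dim X$. In the real cases, the same holds with the signature, ordered componentwise, in place of the dimension.

By (F3), the parameters amount to the tuples $(r_U,r_W,a,b)$ and $(r_U,r_W,a,b_U,b_W)$ of [HH].

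Closures are taken in the Zariski topology in the first two cases, and in the usual topology in the real cases. The introduction of [HH] says "Zariski" throughout, but in the real cases its inequalities describe the usual closure. Section 4 shows that the two closures differ and determines the real Zariski closure too.

**Theorem.** *Let $S,S'\subset V$ be isotropic subspaces of the same dimension $r$.*

**(A)** *They lie in the same $H$-orbit if and only if they have the same parameters.*

**(B)** *The following are equivalent.*

1. *$HS'$ is contained in the closure of $HS$.*
2. *$\dim xS'\le\dim xS$, $\ \dim yS'\le\dim yS$, and $Q(S')\le Q(S)$.*
3. *There is a one-parameter subgroup $\lambda:K_0^\times\to H$, with weights in $\{-1,0,1\}$ on $V$, such that $\lim_{t\to0}\lambda(t)S\in HS'$.*

Here $\lim_{t\to0}\lambda(t)S=S''$ means that some $r$ vectors, polynomial in $t$, form a basis of $\lambda(t)S$ for $t\ne0$ and a basis of $S''$ for $t=0$.

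By (3) and (F3), condition 2 reads
$$b\ge b',\qquad r_U+a+b\ge r_U'+a'+b',\qquad r_W+a+b\ge r_W'+a'+b'.$$
In the real cases, the first inequality is replaced by $b_U\ge b_U'$ and $b_W\ge b_W'$. The further inequality $a+b\ge a'+b'$ listed in [HH] follows, because $a+b=\dim xS+\dim yS-r$.

Thus (A) is the parametrization in [HH, Theorem 1.1], and $1\Leftrightarrow2$ is [HH, Theorem 1.2]. The statements on stabilizers attached to their Theorem 1.1 are proved in Section 3.

### Previous work

Rabau and Kim [RK] found the symplectic parametrization and the inclusion order, and Rabau described the symplectic stabilizers (see [HH, §3]). Maximal isotropic subspaces of $U\perp(-U)$ were classified in the doubling method [GPR, Part A]. Over algebraically closed fields, Richardson and Springer [RS] give a general recursive description of closure orders for symmetric subgroups.

The explicit inequalities above are due to Huang and He [HH], and theirs is the only proof of them that I know. My numbering and comments refer to the arXiv version.

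To prove $2\Rightarrow1$, they fix orbit representatives and list eight elementary degenerations in the symplectic case and eight in the real orthogonal case. They then assert that any two comparable parameters are joined by a chain of these moves through existing orbits. The other two families are stated to be similar. Wyser's proof of the analogous theorem for $\mathrm{GL}_p\times\mathrm{GL}_q$ on full flags [W] also proceeds through a list of moves.

The chain step needs care. For $\mathrm O(1,1)\times\mathrm O(1,1)\subset\mathrm O(2,2)$ and $r=2$, the only parameters are $(0,0,0,1,1)$ and $(1,1,0,0,0)$, by (5) below. They are comparable. However, each move in the proof of [HH, Theorem 5.3] changes $b$ by at most one, so no chain of those moves joins them.

### What is new

The main contribution is the direct proof of $2\Rightarrow3$. It uses one elementary lemma, applied once in $U$ and once in $W$. This replaces all the elementary degenerations, removes the chain step, and covers the four families together.

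Condition 3 and Proposition 4 do not appear in [HH]. Part (A) is their argument by Witt's theorem, shortened by working on $S$ itself. One-parameter subgroups attached to isotropic subspaces are a standard tool; compare the isotropic degenerations in [BC]. The point here is a choice of these subspaces that reaches any prescribed boundary orbit at once.

## 2. Proof of the theorem

### Proof of (A)

The parameters are clearly $H$-invariant. Suppose $S$ and $S'$ have the same parameters. By (2), there is a linear bijection $\varphi:S\to S'$ that preserves $\beta$ and maps $S\cap U$ onto $S'\cap U$ and $S\cap W$ onto $S'\cap W$. These intersections are the kernels of $y$ and $x$ on $S$ and $S'$. Hence
$$xs\mapsto x\varphi(s),\qquad ys\mapsto y\varphi(s)$$
are well-defined bijections $xS\to xS'$ and $yS\to yS'$. They are isometries by (1). Extending both by (F1) gives $h\in H$ with $h|_S=\varphi$. ∎

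### The lemma

A *grading* of a nondegenerate space $X$ is a decomposition $X=X_{-1}\oplus X_0\oplus X_1$ with $B(X_i,X_j)=0$ whenever $i+j\ne0$. In particular, $X_{-1}$ is isotropic. For $t\in K_0^\times$, the map acting by $t^i$ on $X_i$ is an isometry.

**Lemma.** *Suppose that $X$ contains an isotropic subspace of dimension $k$. Then for every $k$-dimensional subspace $P\subset X$ there is a grading whose projection $X\to X_{-1}$ maps $P$ isomorphically onto $X_{-1}$.*

*Proof.* Take $e_i,f_i$ as in (F2). The span of the $e_i$, the orthogonal complement of all $2k$ vectors, and the span of the $f_i$ form a grading $X_{-1},X_0,X_1$.

Write the Gram matrix of a basis of $P$ as $(c_{ij}+\varepsilon\overline{c_{ji}})$. For $(c_{ij})$ one can take its strictly upper triangular part in the alternating case, and half of it otherwise. The independent vectors
$$v_i=e_i+\sum_jc_{ij}f_j$$
have this same Gram matrix, and their span projects isomorphically onto $X_{-1}$. By (F1), an isometry of $X$ carries their span to $P$. Transport the grading by that isometry. ∎

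### Proof of $2\Rightarrow3$ when $Q(S')=0$

Put $k=\dim xS'$ and $l=\dim yS'$. By (1), the spaces $xS'$ and $yS'$ are isotropic. So the lemma applies to every $k$-dimensional subspace of $U$ and every $l$-dimensional subspace of $W$. Also $r\le k+l$, since $S'\subset xS'\oplus yS'$.

*Grading $U$.* We have
$$\dim(S\cap U)=r-\dim yS\le r-l\le k\le\dim xS.$$
Choose a subspace $P_U$ of dimension $k$ with
$$S\cap U\subset P_U\subset xS,$$
and grade $U$ by the lemma. Let $\pi_U:V\to U_{-1}$ be $x$ followed by the projection to $U_{-1}$. Then $\pi_U(S)=U_{-1}$, and $\pi_U$ is injective on $S\cap U$. Therefore
$$N:=S\cap\ker\pi_U$$
has dimension $r-k$, and $y$ is injective on $N$.

*Grading $W$.* We have $\dim yN=r-k\le l\le\dim yS$. Choose a subspace $P_W$ of dimension $l$ with
$$yN\subset P_W\subset yS,$$
and grade $W$ by the lemma. Let $\pi_W:V\to W_{-1}$ be $y$ followed by the projection to $W_{-1}$. Then $\pi_W(S)=W_{-1}$, and $\pi_W$ is injective on $N$.

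*The limit.* It follows that $\pi=\pi_U+\pi_W$ is injective on $S$. So $\pi S$ has dimension $r$, and its projections to $U$ and $W$ are the isotropic spaces $U_{-1}$ and $W_{-1}$, of dimensions $k$ and $l$. Thus $\pi S$ is isotropic and has the same parameters as $S'$. By (A), $\pi S\in HS'$.

Let $\lambda(t)\in H$ act by $t^i$ on $U_i\oplus W_i$, and write $s_i$ for the component of $s$ in this space. Multiplication by $t\ne0$ does not change a subspace, so
$$\lambda(t)S=\{s_{-1}+ts_0+t^2s_1:\ s\in S\}.$$
At $t=0$, the map $s\mapsto s_{-1}+ts_0+t^2s_1$ is $\pi$, which is still injective on $S$. Hence $\lim_{t\to0}\lambda(t)S=\pi S$. ∎

### Proof of $2\Rightarrow3$ in general

We split off $Q(S')$. Since $Q(S')\le Q(S)$, both $S$ and $S'$ contain a subspace on which $\beta$ is nondegenerate of class $Q(S')$. These two subspaces have the same parameters. By (A), after moving $S'$ by an element of $H$, we may assume that they are the same subspace $D$.

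By (1), $xD$ and $yD$ are nondegenerate, so we can write
$$U=xD\perp\widetilde U,\qquad W=yD\perp\widetilde W.$$
Write $S=D\oplus\widetilde S$ and $S'=D\oplus\widetilde S'$, using $\beta$-orthogonal complements. Again by (1), both $\widetilde S$ and $\widetilde S'$ lie in $\widetilde U\perp\widetilde W$.

Passing from $S,S'$ to $\widetilde S,\widetilde S'$ lowers the dimensions of all four projections by $\dim D$, and $Q(\widetilde S')=0$. So the previous case applies in $\widetilde U\perp\widetilde W$. Extending the elements of $G(\widetilde U)\times G(\widetilde W)$ by the identity on $xD\oplus yD$ gives condition 3. ∎

### Proof of $3\Rightarrow1\Rightarrow2$

The curve $t\mapsto\lambda(t)S$ extends continuously to $t=0$, and $K_0^\times$ is dense in $K_0$. For the Zariski topology, this density holds because $K_0$ is infinite. So the limit lies in the closure of $HS$. That closure is $H$-stable, which gives condition 1.

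On a standard affine chart of the Grassmannian around $S'$, each subspace has a basis depending polynomially on the coordinates. A nonzero minor stays nonzero nearby. Hence the ranks of $x$, $y$ and $\beta$ on subspaces near $S'$ are at least their ranks on $S'$. In the real cases, the same holds for the positive and negative indices of $\beta$, because definiteness is an open condition. Under condition 1, the orbit $HS$ meets every neighbourhood of $S'$. Condition 2 follows by (F3). ∎

This completes the proof of the theorem.

## 3. Range of the parameters, stabilizers and inclusions

We now recover the accompanying results of [HH]. None of them was used above.

Let $\mathbb H^s$ be the orthogonal sum of $s$ hyperbolic planes. Suppose $P$ has a radical of dimension $s$ and nondegenerate quotient $Q$. Then for nondegenerate $X$,
$$P\le X\iff Q\perp\mathbb H^s\le X.\tag{4}$$
Indeed, $P\cong Q\perp\operatorname{rad}P$ embeds in $Q\perp\mathbb H^s$. Conversely, if $P\subset X$, apply (F2) to $\operatorname{rad}P$ inside the orthogonal complement of $Q$.

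**Proposition 1 (range).** *The parameters $(r_U,r_W,a,Q)$ occur if and only if*
$$Q\perp\mathbb H^{r_U+a}\le U\qquad\text{and}\qquad(-Q)\perp\mathbb H^{r_W+a}\le W.$$

*Proof.* For necessity, apply (4) to $xS$ and $yS$. For sufficiency, form a space $E=E_U\oplus E_W\oplus A\oplus Q$ whose first three summands have dimensions $r_U,r_W,a$. Let $\beta$ be the form of $Q$, extended by zero. By (4), $(E/E_W,\beta)$ embeds in $U$, and $(E/E_U,-\beta)$ embeds in $W$. The resulting map $E\to U\oplus W$ is injective, and its image is isotropic with the given parameters. ∎

In the first two cases, these conditions say $2r_U+2a+b\le\dim U$ and $2r_W+2a+b\le\dim W$, with $b$ even in the alternating case. In the real cases, if $U$ and $W$ have signatures $(p_1,q_1)$ and $(p_2,q_2)$, they say
$$\begin{aligned}r_U+a+b_U&\le p_1,& r_U+a+b_W&\le q_1,\\ r_W+a+b_W&\le p_2,& r_W+a+b_U&\le q_2.\end{aligned}\tag{5}$$

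Next we describe the stabilizer $H_S$, and hence the orbit $HS\cong H/H_S$. Groups are measured by their real dimension in the real cases, and by their dimension as algebraic groups otherwise. Put $\delta=[K:K_0]$. Let $g(n)$ be $n(n+1)/2$, $n(n-1)/2$ or $n^2$ for alternating, symmetric or Hermitian forms respectively, so that $\dim G(X)=g(\dim X)$.

**Proposition 2 (stabilizer).** *A pair $(h_U,h_W)\in H$ lies in $H_S$ if and only if $h_U$ preserves $S\cap U$ and $xS$, $h_W$ preserves $S\cap W$ and $yS$, and the two induce the same map on*
$$xS/(S\cap U)\ \cong\ S/\big((S\cap U)\oplus(S\cap W)\big)\ \cong\ yS/(S\cap W).$$
*Moreover,*
$$\dim H_S=g(\dim U/xS)+g(\dim W/yS)+g(b)+\delta\big(r_U^2+r_W^2+(a+b)(r-b)\big).$$

*Proof.* The space $S$ consists of the sums $u+w$ with $u\in xS$ and $w\in yS$ whose classes correspond under the displayed isomorphisms. This gives the first claim.

By the proof of (A), restriction maps $H_S$ onto the group of automorphisms of $S$ that preserve $\beta$, $S\cap U$ and $S\cap W$. In terms of (2), such an automorphism consists of automorphisms of $S\cap U$ and $S\cap W$, an isometry of $T$, and a linear map $A\oplus T\to\operatorname{rad}\beta$ whose block $A\to A$ is invertible. This accounts for the last two terms of the formula.

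The kernel of restriction is the product of the pointwise stabilizers of $xS$ in $G(U)$ and of $yS$ in $G(W)$. So let $v_1,\dots,v_k$ be independent vectors in a nondegenerate space $X$ of dimension $n$. By (F1), their $G(X)$-orbit consists of all independent tuples with the same Gram matrix.

The differential of the Gram map at $(v_i)$ sends $(z_i)$ to $(c_{ij}+\varepsilon\overline{c_{ji}})$, where the entries $c_{ij}=B(z_i,v_j)$ are arbitrary. As in the lemma, it is therefore onto the space of forms, which has dimension $\delta k^2-g(k)$. Hence the stabilizer of the tuple has dimension
$$g(n)-\delta nk+\delta k^2-g(k)=g(n-k).$$
This gives the first two terms. ∎

An isometry of $U$ that preserves $S\cap U$ and $xS$ also preserves $\operatorname{rad}(xS)$ and the orthogonal complements of all three. So in adapted bases, the first claim is the block description in [HH, Theorem 2.3]. The dimension formula becomes that of [HH, Corollary 2.4] through the identity
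$$\tfrac12\big(g(n)-g(n-2s)\big)+g(n-2s-b)=g(n-s-b)+\delta\big(\tfrac12s^2+sb\big),$$
applied to $(n,s)=(\dim U,r_U+a)$ and $(\dim W,r_W+a)$.

**Proposition 3 (inclusion order).** *An isotropic subspace $S$ contains a subspace with parameters $(r_U',r_W',a',Q')$ if and only if $r_U'\le r_U$, $r_W'\le r_W$, $Q'\le Q$, and*
$$Q'\perp\mathbb H^{r_U'+a'}\le Q\perp\mathbb H^{r_U+a},\qquad Q'\perp\mathbb H^{r_W'+a'}\le Q\perp\mathbb H^{r_W+a}.$$

By (F3), these are the inequalities of [HH, Theorems 4.6, 5.6 and 6.5], and of [RK] in the symplectic case.

*Proof.* If $S'\subset S$, the first three conditions are clear. The last two follow from (4), applied to $xS'\subset xS$ and $yS'\subset yS$.

Conversely, in (2) write $T=T'\perp T''$ with respect to $\beta$, where $T'\cong Q'$. Let $I\subset T''$ be a maximal $\beta$-isotropic subspace, and put $d=\min(r_U-r_U',\,r_W-r_W')$. By (F3), the last two conditions say $a'\le a+\dim I+d$.

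Choose $E_U\subset S\cap U$ and $E_W\subset S\cap W$ of dimensions $r_U'$ and $r_W'$. Choose $u_1,\dots,u_d\in S\cap U$ independent modulo $E_U$, and $w_1,\dots,w_d\in S\cap W$ independent modulo $E_W$. Let $A'$ be any $a'$-dimensional subspace of
$$A\oplus I\oplus\operatorname{span}(u_1+w_1,\dots,u_d+w_d).$$
Then $E_U\oplus E_W\oplus A'\oplus T'$ has the required parameters. ∎

## 4. The Zariski topology in the real cases

In the real cases, regard the Grassmannian as a real algebraic variety. Suppose $e,f\in U$ and $\tilde e,\tilde f\in W$ are pairs as in (F2) with $k=1$. For $t\in\mathbb R$, put
$$v_t=(e+tf)+(\tilde e-t\tilde f).$$
Then $B(v_t,v_t)=0$ and $\beta(v_t,v_t)=2t$. So the line $Kv_t$ has parameters $(0,0,0,1,0)$ for $t>0$ and $(0,0,0,0,1)$ for $t<0$.

A half-line is Zariski dense in $\mathbb R$, so these two orbits have the same Zariski closure. This is why the real part of [HH, Theorem 1.2] must be read in the usual topology. In general, the Zariski closure forgets exactly the signs.

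**Proposition 4.** *In the real cases, let $S,S'$ be isotropic of dimension $r$. Then $S'$ lies in the real Zariski closure of $HS$ if and only if*
$$\dim xS'\le\dim xS,\qquad \dim yS'\le\dim yS,\qquad b'\le b.$$

*Proof.* Necessity follows from the rank argument in the proof of $1\Rightarrow2$.

For sufficiency, the theorem applies if $Q(S')\le Q(S)$. Otherwise, replacing $B$ by $-B$ if necessary, we may assume $b_W'>b_W$. By (3) and (5),
$$r_U'+a'+b_U'=\dim xS'-b_W'<\dim xS-b_W\le p_1,$$
and likewise $r_W'+a'+b_U'<q_2$. Also $1\le b_W'\le\min(q_1,p_2)$.

Hence $U$ and $W$ contain pairs $e,f$ and $\tilde e,\tilde f$ as above. By (5), the orthogonal complement of these four vectors contains an isotropic subspace $S''$ with parameters $(r_U',r_W',a',b_U',b_W'-1)$.

The space $S''\oplus Kv_t$ lies in $HS'$ for $t<0$. For $t>0$, it lies in the orbit with parameters $(r_U',r_W',a',b_U'+1,b_W'-1)$. So $HS'$ is contained in the Zariski closure of this second orbit.

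After $b_W'-b_W$ such steps, the signature is $(b'-b_W,\,b_W)$, and the dimensions of the projections are unchanged. Since $b'-b_W\le b_U$, the theorem now applies. ∎
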